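\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Chern numbers of generalized Kummer varieties]{Common divisors of the Chern numbers of generalized Kummer varieties}
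\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nieper-Wi\ss kirchen observed for $n\le 8$ that all Chern numbers of the generalized Kummer variety of dimension $2n-2$ are divisible by $n^3$. We prove this for every $n$, and we determine which primes still divide all Chern numbers after the factor $n^3$ is removed: such a prime $p$ is $2$ or $3$, and it occurs exactly when the prime-to-$p$ part of $n$ is not a $p$-adic square. We also show that $n$ times any Chern number of the Hilbert scheme of $n$ points on a K3 surface is divisible by $24$. These results come from two descriptions of a generating series of products over hook lengths. The first counts coverings of surfaces and yields a Frobenius-type congruence. The second is a factorization problem which makes sense over any commutative ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

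All varieties in this paper are complex. For a smooth projective surface $S$, we denote by $S^{[n]}$ the Hilbert scheme of $n$ points on $S$. For an abelian surface $\cA$, the {\it generalized Kummer variety} $K_n$ is the fiber over $0$ of the summation map $\cA^{[n]}\to\cA$. It is a holomorphic symplectic manifold of dimension $2n-2$ (see \cite{Be}), and its Chern numbers do not depend on $\cA$.

\subsection{Divisibility of Chern numbers}

The Euler characteristic of $K_n$ is $n^3\sigma(n)$, with $\sigma(n)$ the sum of the divisors of $n$ (see \cite{GS,De}). In 2002, Nieper-Wi\ss kirchen \cite{NW} tabulated the Chern numbers of $K_n$ for $n\le 8$, and pointed out that every one of them is divisible by $n^3$. One is led to ask whether this persists for all $n$, and which other common factors the Chern numbers can have.

Let $d_n$ be the greatest common divisor of the Chern numbers of $K_n$. Our first main result is the following.

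\begin{thm}\label{main}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] One has $d_n=n^3\delta_n$ for an integer $\delta_n$.
\item[(b)] A prime $p$ divides $\delta_n$ if and only if $p\in\{2,3\}$ and the prime-to-$p$ part of $n$ is not a square in $\bZ_p$. Explicitly:
\begin{itemize}
\item no prime $p\ge5$ divides $\delta_n$;
\item $3\mid\delta_n$ if and only if $n=3^ek$ with $k\equiv2\pmod 3$;
\item $2\mid\delta_n$ if and only if $n=2^ek$ with $k\equiv3,5,7\pmod 8$.
\end{itemize}
\item[(c)] If $r\in\{3,4,8\}$ and $n\equiv-1\pmod r$, then $r\mid\delta_n$. If $3\nmid n$, then $9\nmid\delta_n$.
\end{enumerate}
\end{thm}

Part (c) extends the classical congruence $\sigma(24k-1)\equiv0\pmod{24}$ from the Euler characteristic to all Chern numbers.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] The equality $d_n=n^3$ holds if and only if the odd part of $n$ is $1$ modulo $8$ and the prime-to-$3$ part of $n$ is $1$ modulo $3$.
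\item[(ii)] The manifold $K_n$ is an unoriented boundary if and only if $n\not\equiv1\pmod 8$.
\item[(iii)] Let $p\ge5$ be a prime. Every finite abelian $p$-group of automorphisms of $K_n$ has a fixed point if and only if $p\nmid n$.
\end{enumerate}
\end{cor}

\begin{rem}
The table of \cite{NW} gives $\delta_n=3,4,1,6,12,8,3$ for $n=2,\dots,8$. Theorem \ref{main} determines the prime factors of $\delta_n$ for all $n$, but not always their exponents. We do not determine the exponent of $2$ when $\delta_n$ is even, or that of $3$ when $3$ divides both $n$ and $\delta_n$. The other observation made in \cite{NW}, the positivity of the Chern numbers, is not addressed here.
\end{rem}

\subsection{Hilbert schemes of points}

For a compact hyperk\"ahler manifold of dimension $2n$, it is known that $24$ divides $n$ times the Euler characteristic (see \cite{Sa} and the survey \cite{BD}). Our second main result shows that, for Hilbert schemes, this is a property of every Chern number.

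\begin{thm}\label{hilb}
Let $S$ be a smooth projective surface, and let $c$ be any Chern number of $S^{[n]}$. Then $\gcd\big(c_1^2(S),c_2(S)\big)$ divides $nc$. In particular, $24\mid nc$ if $S$ is a K3 surface.
\end{thm}

\subsection{Abstract hook sums}

Both theorems are applications of statements about a single generating series. Let $\Lambda=\bZ[a_1,a_2,\dots]$, with $a_k$ of {\it weight} $k$, and set $\varphi(z)=1+\sum_{k\ge1}a_kz^{2k}$. Consider
\begin{equation}\label{Z}
Z=\sum_\lambda q^{|\lambda|}\prod_{\square\in\lambda}\frac{\varphi(\hbar h_\square)}{(\hbar h_\square)^2},
\end{equation}
where $\lambda$ runs over all partitions and $h_\square$ is the hook length. We write $D=q\,d/dq$, and $[q^n]F$ for the coefficient of $q^n$ in $F$.

\begin{thm}\label{abs}
There is an expansion
\[
\hbar^2D\log Z=\sum_{g\ge0}\sum_{n\ge1}N_{g,n}\,\hbar^{2g}q^n,
\]
with $N_{g,n}\in\Lambda$ of weight $n-1+g$. Set $N_n:=N_{0,n}$. If $p$ is a prime and $n=p^ek$ with $p\nmid k$, then $N_n\in p\Lambda$ if and only if $N_k\in p\Lambda$.
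\end{thm}

As we show in Section \ref{pass}, $\delta_n$ is the greatest common divisor of the coefficients of $N_n$. So Theorem \ref{abs} reduces Theorem \ref{main}(b) to the primes not dividing $n$. For those we use a second description of
\[
N:=\sum_{n\ge1}N_nq^n,
\]
by a factorization problem that we call the {\it planar equation} (Theorem \ref{planar}). This equation can be reduced modulo $p$, and it can be solved explicitly for suitable $\varphi$.

\medskip

Let us explain how this relates to earlier work. The passage from Chern numbers to sums over partitions rests on \cite{EGL} and \cite{NW}. Individual Chern numbers of $K_n$, and its rational cobordism class, are studied in \cite{OSV}. Part (a) of Theorem \ref{main} can also be deduced from an argument of Koll\'ar and Zhuang \cite[proof of Prop.~8]{KZ}, by which the Chern numbers of a variety acted on by an abelian $p$-group are divisible by the size of a smallest orbit. Indeed, the translation group $\cA[n]$ has order $n^4$, and its stabilizers on $K_n$ have order dividing $n$. Applied to this action, their argument says nothing about $\delta_n$; the new statements are parts (b) and (c), and Theorems \ref{hilb} and \ref{abs}.

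Several tools are borrowed. Lemma \ref{NO} is due to Nekrasov and Okounkov \cite{NO} (see also \cite{CO}). Counting symmetric planar objects through their quotients goes back to Liskovets \cite{Li}. The cancellation of poles in the proof of Theorem \ref{planar} is an instance of Nekrasov's Dyson--Schwinger equations \cite{Ne}. Proposition \ref{diff} is a formal counterpart of Hadamard's variational formula and of M.~G.~Krein's method for integral equations with a difference kernel. We give proofs of all of these in the form in which we need them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Hook sums and coverings}

In this section we first relate the series (\ref{Z}) to equivariant integrals on Hilbert schemes. We then interpret its logarithm as a count of coverings, and prove Theorem \ref{abs}.

\subsection{Localization}

Let $f=1+f_1x+\cdots$ and $g=1+g_1x+\cdots$ be power series with indeterminate coefficients. For a vector bundle $E$ with Chern roots $x_i$, put $f(E)=\prod f(x_i)$. To the box of a partition in row $i\ge0$ and column $j\ge0$, with arm length $a$ and leg length $l$, attach
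\[
w_1=(l+1)t_1-at_2,\qquad w_2=-lt_1+(a+1)t_2 .
\]
Note that $w_1+w_2=\kappa:=t_1+t_2$. Set
\[
\cZ(t_1,t_2)=\sum_\lambda q^{|\lambda|}\prod_{(i,j)\in\lambda}\frac{f(w_1)f(w_2)}{w_1w_2}\,g(-it_1-jt_2).
\]
This series is symmetric in $t_1,t_2$. If $S$ is a smooth projective toric surface, with tangent weights $t_1^P,t_2^P$ at a fixed point $P$, then torus localization gives (see \cite{ES,EGL}) the identity of equivariant integrals
\begin{equation}\label{loc}
\sum_{n\ge0}q^n\int_{S^{[n]}}f(T)\,g(\cO^{[n]})=\prod_P\cZ(t_1^P,t_2^P).
\end{equation}

\begin{lem}\label{reg}
The coefficient of any monomial in $q,f_i,g_i$ in $t_1t_2\log\cZ$ is a polynomial in $t_1,t_2$.
\end{lem}

\begin{proof}
Let $\cL$ be the coefficient in $\log\cZ$ of a monomial of degree $n\ge1$ in $q$. Replacing $f$ by $e^{\gamma x}f$ has the same effect on $\cZ$ as replacing $q$ by $e^{\gamma\kappa}q$. Take the logarithm of (\ref{loc}) for $e^{\gamma x}f$ and expand in $\gamma$. This shows that $\sum_P\kappa_P^k\,\cL(t_1^P,t_2^P)$ is a polynomial for every $k\ge0$, where $\kappa_P=t_1^P+t_2^P$. Hence so is $\cL(t_1^P,t_2^P)\prod_{P'\neq P}(\kappa_P-\kappa_{P'})$.

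For $S=\bP^1\times\bP^1$, the $\kappa_P$ are $\pm t_1\pm t_2$. Thus $t_1t_2(t_1+t_2)\cL$ is a polynomial. The denominator of $\cL$ is a product of weights $w_1,w_2$, and none of these is proportional to $t_1+t_2$.
\end{proof}

For $g=1$ we can therefore write
\begin{equation}\label{Phi}
t_1t_2\log\cZ=\Phi_0+\Phi_1\kappa+\Phi_{11}\kappa^2+\Phi_2\,t_1t_2+(\text{terms of degree}\ge3).
\end{equation}
At $t_1=-t_2=\sqrt{-1}\,\hbar$, the series $\cZ$ becomes (\ref{Z}) for
\begin{equation}\label{phif}
\varphi(z)=f(\sqrt{-1}\,z)\,f(-\sqrt{-1}\,z).
\end{equation}
Consequently, for this $\varphi$,
\begin{equation}\label{PhiN}
D\Phi_0=\sum_nN_{0,n}q^n,\qquad D\Phi_2=\sum_nN_{1,n}q^n .
\end{equation}

\subsection{A covering formula}

For a symmetric function $F$, let $F[m]$ be its value when every power sum is set equal to $m$. We refer to \cite{Mc} for the standard facts on Schur functions used below.

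\begin{lem}\label{NO}
For every partition $\lambda$,
\[
\sum_\mu s_{\lambda/\mu}[m]\,s_{\lambda/\mu}[-m]=\prod_{\square\in\lambda}\Big(1-\frac{m^2}{h_\square^2}\Big).
\]
\end{lem}

\begin{proof}
Let $\lambda$ have $r$ rows, and put $l_i=\lambda_i+r-i$. By the Jacobi--Trudi and Cauchy--Binet formulae, the left-hand side equals $\det\big(K(l_i,l_j)\big)$, where
\[
K(x,y)=\sum_{k\ge0}h_{x-k}[m]\,h_{y-k}[-m]
\]
and $h_x$ denotes the complete symmetric function. Put $\tau(x,y)=(x+m)(y-m)h_x[m]h_y[-m]$. Then
\[
\tau(x,y)-\tau(x-1,y-1)=-m(m+x-y)\,h_x[m]\,h_y[-m],
\]
so the sum telescopes to
\[
K(x,y)=\frac{m}{m+x-y}\prod_{i=1}^x\Big(1+\frac mi\Big)\prod_{i=1}^y\Big(1-\frac mi\Big).
\]
Cauchy's determinant gives
\[
\det\Big(\frac m{m+l_i-l_j}\Big)=\prod_{i<j}\Big(1-\frac{m^2}{(l_i-l_j)^2}\Big)^{-1}.
\]
Finally, the hook lengths in row $i$ are $\{1,\dots,l_i\}\setminus\{l_i-l_j:j>i\}$.
\end{proof}

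\begin{df}
A {\it handle} on a finite set $X$ is a triple $(\alpha,\beta,\iota)$. Here $\alpha,\beta$ are permutations of $X$, and $\iota:I\to J$ is a bijection from an $\alpha$-stable subset to a $\beta$-stable subset such that $\iota\alpha=\beta^{-1}\iota$. Its {\it marks} are the cycles of $\alpha$ outside $I$, each with label $m$, and the cycles of $\beta$ outside $J$, each with label $-m$.

Fix $\ell\ge1$. A {\it configuration} of degree $n$ is a set $X$ with $n$ elements, together with handles $(\alpha_j,\beta_j,\iota_j)$, $1\le j\le\ell$, such that $\alpha_1\beta_1\cdots\alpha_\ell\beta_\ell=1$. The $j$-th handle uses a variable $m_j$ in place of $m$, and $\wt(X)$ is the product of the labels of all marks. The configuration is {\it connected} if the maps $\alpha_j,\beta_j,\iota_j$ generate an equivalence relation with one class.
\end{df}

An automorphism of a connected configuration which fixes one point is the identity. So $\Aut X$ acts freely on $X$, and
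\begin{equation}\label{free}
|\Aut X|\ \text{ divides }\ n .
\end{equation}

A connected configuration defines a closed connected oriented surface $\Sigma_X$, as follows. Start with the $n$-sheeted covering of a sphere with $2\ell$ holes whose monodromies around the holes are $\alpha_1,\beta_1,\dots,\alpha_\ell,\beta_\ell$. Its boundary circles correspond to the cycles of these permutations. Fix an orientation-reversing identification of the two boundary circles of the base with index $j$, matching their base points. The relation $\iota_j\alpha_j=\beta_j^{-1}\iota_j$ says that $\iota_j$ lifts this identification to the circles coming from $I_j$ and $J_j$. Glue along these lifts. The remaining circles correspond to the marks. Cap them with discs, whose centers we call {\it marked points}.

The genus $g$ of $\Sigma_X$, also called the genus of $X$, satisfies
\begin{equation}\label{euler}
2-2g=n(2-2\ell)+\deg\wt(X).
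\end{equation}
The group $\Aut X$ acts on $\Sigma_X$ preserving the orientation, and the action is free away from the marked points.

\begin{prop}\label{cover}
For $\varphi(z)=\prod_{j=1}^\ell(1-z^2/m_j^2)$ one has
\begin{equation}\label{coverf}
\prod_{j=1}^\ell(-m_j^2)^n\cdot[q^n]\,\hbar^2D\log Z=\sum_X\frac n{|\Aut X|}\,\wt(X)\,\hbar^{2g(X)},
\end{equation}
where $X$ runs over the isomorphism classes of connected configurations of degree $n$.
\end{prop}

\begin{proof}
For $\alpha,\beta$ in the symmetric group $\mathfrak S_n$, let $W(\alpha,\beta)$ be the sum, over all $\iota$ making $(\alpha,\beta,\iota)$ a handle, of the product of the labels. For $0\le k\le n$, character orthogonality in $\mathfrak S_{n-k}$ gives
\begin{multline*}
\sum_{\mu\vdash n-k}s_{\lambda/\mu}[m]\,s_{\lambda/\mu}[-m]\\
=\frac1{k!^2(n-k)!}\sum_{\substack{\pi,\pi'\in\mathfrak S_k\\ \omega\in\mathfrak S_{n-k}}}m^{\#\pi}(-m)^{\#\pi'}\,\chi^\lambda(\pi\times\omega)\,\chi^\lambda(\pi'\times\omega^{-1}),
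\end{multline*}
where $\#$ counts cycles. There are $\binom nk^2(n-k)!$ choices of $(I,J,\iota)$ with $|I|=n-k$. Hence
\[
\sum_{\alpha,\beta}W(\alpha,\beta)\chi^\lambda(\alpha)\chi^\lambda(\beta)=n!^2\sum_\mu s_{\lambda/\mu}[m]\,s_{\lambda/\mu}[-m].
\]
The function $W$ is a class function in each variable separately. So $E(m)=\sum W(\alpha,\beta)\,\alpha\beta$ is central in the group algebra. By the hook length formula and Lemma \ref{NO}, it acts on the irreducible representation $\lambda$ by the scalar $\prod_\square(h_\square^2-m^2)$.

Taking the coefficient of the identity in $E(m_1)\cdots E(m_\ell)$, we obtain
\[
\sum_{\lambda\vdash n}\prod_{\square\in\lambda}\frac{\prod_j(h_\square^2-m_j^2)}{h_\square^2}=\frac1{n!}\sum_X\wt(X),
\]
with $X$ running over all configurations on $\{1,\dots,n\}$. The exponential formula now gives (\ref{coverf}) for $\hbar=1$. The general case follows by replacing $m_j$ with $m_j/\hbar$ and using (\ref{euler}).
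\end{proof}

\subsection{A Frobenius congruence}

Denote the genus zero part of (\ref{coverf}) by $\cN_n(m)$, where $m=(m_1,\dots,m_\ell)$. By (\ref{free}), it is a polynomial with integer coefficients. The left-hand side of (\ref{coverf}) shows that it involves only the squares $m_j^2$.

\begin{thm}\label{frob}
Let $p$ be a prime, $Q=p^e>1$ and $p\nmid k$. Then
\[
\cN_{Qk}(m)\equiv[\tau^2]\;\cN_k\big(m_1^Q+\tau m_1,\dots,m_\ell^Q+\tau m_\ell\big)\pmod p .
\]
\end{thm}

\begin{proof}
Put $n=Qk$. All configurations in this proof are connected and of genus zero. Modulo $p$, only those $X$ with $Q\mid|\Aut X|$ contribute to $\cN_n$. For such an $X$, the subgroups $\Gamma\subset\Aut X$ of order $Q$ are its Sylow $p$-subgroups, by (\ref{free}). Their number is therefore $1$ modulo $p$, and
\begin{equation}\label{sylow}
\cN_n\equiv\sum_{(X,\Gamma)}\frac n{|\Aut(X,\Gamma)|}\,\wt(X)\pmod p .
\end{equation}
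The sum is over isomorphism classes of pairs, and $\Aut(X,\Gamma)$ is the normalizer of $\Gamma$.

The quotient $\bar X=X/\Gamma$ is a configuration of degree $k$ with $\Sigma_{\bar X}=\Sigma_X/\Gamma$. The map $\Sigma_X\to\Sigma_{\bar X}$ is a Galois covering of degree $Q$ between spheres, branched only over marked points. Let $o(v)$ be the branching order over the mark $v$ of $\bar X$. By the Riemann--Hurwitz formula, the orders different from $1$ are
\[
(Q,Q),\qquad\text{or}\qquad(2,2,Q/2)\ \text{ with }p=2,\ Q\ge4 .
\]

Conversely, let $\bar X$ be given together with a function $o$ of one of these types. The spherical orbifold $(\Sigma_{\bar X},o)$ has a universal covering, which is a sphere, and its deck group $\Gamma$ has order $Q$. Pulling back the sheets and the gluing maps of $\bar X$ produces a pair $(X,\Gamma)$ with quotient $(\bar X,o)$. By uniqueness of the universal covering, this pair is unique up to isomorphism, and $\Aut(X,\Gamma)\to\Aut(\bar X,o)$ is surjective. The kernel is $\Gamma$, because $\Aut X$ acts freely on $X$.

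A mark $v$ of $\bar X$, with label $\mu_v$, has $Q/o(v)$ preimages. So the right-hand side of (\ref{sylow}) equals
\[
\sum_{\bar X}\frac k{|\Aut\bar X|}\sum_o\prod_v\mu_v^{Q/o(v)} .
\]
Since $(\pm m_j)^Q\equiv\pm m_j^Q$, the functions $o$ of type $(Q,Q)$ contribute the expression in the statement.

For $p=2$, the other type contributes
\[
[\tau^3]\,\cN_k(m^4+\tau m^2)\ \text{ if }Q=4,\qquad
[\tau^2\tau']\,\cN_k(m^Q+\tau m^{Q/2}+\tau'm^2)\ \text{ if }Q\ge8,
\]
with powers taken componentwise. Both vanish modulo $2$, because $\cN_k$ is an integral polynomial in the squares of its arguments.
\end{proof}

\begin{example}
Take $\ell=2$, so that $\cN_1=m_1^2m_2^2$. Theorem \ref{frob} gives
\[
\cN_3\equiv m_1^6m_2^2+4m_1^4m_2^4+m_1^2m_2^6\pmod3 .
\]
By Proposition \ref{kum} below, the coefficients of $\cN_3$ are $c_4(K_3)/27=4$, $c_2^2(K_3)/27=28$ and $4$.
\end{example}

\begin{proof}[Proof of Theorem \ref{abs}]
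In the coefficient of $q^n$ in $\log Z$, a monomial of weight $d$ in the $a_k$ comes with $\hbar^{2d-2n}$. Put $\xi_j=-m_j^{-2}$, so that in Proposition \ref{cover} the $a_k$ are the elementary symmetric polynomials in $\xi_1,\dots,\xi_\ell$. As $\ell$ is arbitrary, that proposition shows that $\hbar^2D\log Z$ has no negative powers of $\hbar$. With (\ref{free}), it also shows that $N_{g,n}$ becomes a symmetric polynomial in the $\xi_j$ with integer coefficients. Hence $N_{g,n}\in\Lambda$. For the same reason, $N_n\in p\Lambda$ if and only if $\cN_n\equiv0\pmod p$ for all $\ell$.

Let $n=Qk$ be as in Theorem \ref{frob}. That theorem shows at once that $N_k\in p\Lambda$ implies $N_n\in p\Lambda$. Conversely, suppose that the coefficient of some monomial $\xi^\nu$ in $N_k$ is prime to $p$. By adding two variables we can assume $\nu_1=\nu_2=0$. The corresponding monomial of $\cN_k$ then has degree $2k$ in each of $m_1$ and $m_2$.

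If $p$ is odd, the terms of $[\tau^2]\,\cN_k(m^Q+\tau m)$ whose degrees in $m_1$ and in $m_2$ are both $1$ modulo $Q$ add up to $m_1m_2\,(\partial_1\partial_2\cN_k)(m^Q)$. This is nonzero modulo $p$, since $p\nmid4k^2$.

If $p=2$, write $\cN_k(m)=F(m_1^2,\dots,m_\ell^2)$. Modulo $2$, the terms whose degree in $m_1$ is $2$ modulo $2Q$ add up to $m_1^2\,(\partial_1F)(m^{2Q})$. This is nonzero, since $k$ is odd. In both cases $N_n\notin p\Lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The planar equation}

In this section we characterize the series $N$ by a factorization problem, and we derive three differential identities from it.

\subsection{The equation and its solution}

Let $\Bbbk$ be a commutative ring, and let $\varphi\in1+z^2\Bbbk[[z^2]]$. We use variables
\[
x=t+t',\qquad y=v+v',\qquad R=tt'=vv' .
\]
A power series with constant term $1$ is uniquely a product of factors $1-\varepsilon\cdot(\text{monomial})$, one for each nonconstant monomial. If such a series $F$ is symmetric in $t,t'$, we sort its factors by the sign of $\deg_t-\deg_{t'}$. This gives a unique factorization
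\[
F=F_0\cdot F_+(t)\,F_+(t'),\qquad F_+(0)=1,
\]
in which $F_0$ and the coefficients of $F_+$ depend on $t,t'$ only through $R$. It is multiplicative in $F$ and commutes with change of rings. Over a $\bQ$-algebra, $\log F_0$ is the part of $\log F$ with $\deg_t=\deg_{t'}$.

Applying this to the variables $v,v'$, we write
\[
\varphi(x-y)=\varphi_0\cdot\varphi_+(v)\,\varphi_+(v'),
\]
where $\varphi_0$ and the coefficients of $\varphi_+$ lie in $\Bbbk[[x,R]]$.

We also need a bimultiplicative pairing on power series in one variable with constant term $1$. It is given by universal integral polynomials in the coefficients, and is determined by
\[
\Big\langle\prod_i(1-c_iv),\ \prod_j(1-b_jt)\Big\rangle_R=\prod_{i,j}(1-c_ib_jR).
\]
From the definition,
\begin{equation}\label{pair}
\log\Big\langle e^{\sum C_kv^k},e^{\sum A_kt^k}\Big\rangle_R=-\sum_kkC_kA_kR^k,
\qquad
\big\langle C(v^2),B(t^2)\big\rangle_R=\langle C,B\rangle_{R^2}^2 .
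\end{equation}

\begin{df}
The {\it planar equation} for $G\in1+R\,\Bbbk[[R]]$ and $A(t)\in1+t\,\Bbbk[[R]][[t]]$ is
\begin{equation}\label{PE}
G\cdot A(t)A(t')=\varphi_0\cdot\langle\varphi_+,A\rangle_R\qquad\text{in }\Bbbk[[t,t']].
\end{equation}
\end{df}

A term $R^jt^k$ of $A$, with $k\ge1$, has degree $2j+k$ in $t,t'$. It affects the right-hand side of (\ref{PE}) only in degrees $\ge2j+2k$. Hence (\ref{PE}) has a unique solution, obtained by iteration starting from $A=1$, and this solution commutes with change of rings. By uniqueness $A$ is even, and we write $A(t)=B(t^2)$.

For the rest of this section, $\Bbbk=\Lambda$ and $\varphi$ is the universal series. The weight $d$ parts of $G$ and $A$ are then homogeneous polynomials of degree $2d$ in $t,t'$. All identities below are read one weight at a time. Define $R=R(q)\in q+q^2\Lambda[[q]]$ by
\[
q=R/G(R),
\]
and put $Y=t\,A(t')$. We expand $Y$ at $x=\infty$, using the root $t'=R/x+R^2/x^3+\cdots$ of $t'^2-xt'+R=0$ and $t=x-t'$. Then $Y=x+O(x^{-1})$ is an odd Laurent series in $x^{-1}$ with coefficients in $\Lambda[[q]]$.

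\begin{thm}\label{planar}
One has $Y=x-Nx^{-1}+O(x^{-3})$.
\end{thm}

\begin{proof}
Let $\Res_y$ denote the coefficient of $dy/y$ in an expansion at $y=\infty$. Set
\[
(\cK U)(x)=\Res_y\big(\log\varphi(x-y)\,dU(y)\big),\qquad P[Y]=\exp(\cK\log Y).
\]
Each weight component of $\cK U$ is a polynomial in $x$. The equation
\begin{equation}\label{loop}
Y=x-q\,\big(P[Y]/Y\big)_{<0},
\end{equation}
where $(\ )_{<0}$ keeps the negative powers of $x$, has at most one solution of the form $x+O(x^{-1})$, by induction on the order in $q$. We exhibit a solution in two ways.

First take $Y=tA(t')$, and write $\log A=\sum A_kt^k$. Compute the residue in the coordinate $v$, in which $d\log Y(y)=(1-\sum kA_kv'^k)\,dv/v$. By (\ref{pair}), we get $P[Y]=\varphi_0\langle\varphi_+,A\rangle_R$. So (\ref{PE}) says that
\begin{equation}\label{YY}
tA(t')\cdot t'A(t)=q\,P[Y].
\end{equation}
Hence $Y+qP[Y]/Y=tA(t')+t'A(t)$. This is symmetric in $t,t'$, so it contains no negative powers of $x$. This proves (\ref{loop}).

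For the second solution, give the box $(i,j)$ the content $c=\hbar(j-i)$. Let $\mathrm{Add}(\lambda)$ and $\mathrm{Rem}(\lambda)$ be the sets of contents of the addable and of the removable boxes of $\lambda$. Put
\[
Y_\lambda(x)=x\prod_{\square\in\lambda}\Big(1-\frac{\hbar^2}{(x-c_\square)^2}\Big)
=\frac{\prod_{c\in\mathrm{Add}(\lambda)}(x-c)}{\prod_{c\in\mathrm{Rem}(\lambda)}(x-c)} .
\]
Then $P[Y_\lambda]$ is the same quotient with $\varphi(x-c)$ in place of $x-c$.

Let $W_\lambda$ be the summand of (\ref{Z}), and let $w(z)=\varphi(z)/z^2$. Add a box of content $c$ to $\lambda$, obtaining $\lambda^+$. The hook lengths in its row and column increase by one, and the resulting product telescopes:
\[
\frac{W_{\lambda^+}}{W_\lambda}
=q\,w(\hbar)\,\frac{\prod_{c'\in\mathrm{Add}(\lambda)\setminus\{c\}}w(c-c')}{\prod_{c'\in\mathrm{Rem}(\lambda)}w(c-c')}
=\frac{q\,\varphi(\hbar)\,P[Y_\lambda](c)}{\hbar^2\,Y_\lambda'(c)^2}.
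\]
The residue of $Y_{\lambda^+}$ at $x=c$ is $-\hbar^2Y_\lambda'(c)$. Therefore the poles of
\begin{equation}\label{DS}
\sum_\lambda W_\lambda\Big(Y_\lambda+q\,\varphi(\hbar)\,P[Y_\lambda]/Y_\lambda\Big),
\end{equation}
which are all simple, cancel in pairs. So the expansion of (\ref{DS}) at infinity has no negative powers of $x$.

Write $\bE(F)=Z^{-1}\sum_\lambda W_\lambda F(\lambda)$, and $\pi_k(\lambda)=\hbar^2\sum_\square c_\square^k$ for $k\ge0$. Apply Lemma \ref{reg} at $t_1=-t_2=\sqrt{-1}\,\hbar$, and differentiate with respect to $\log q$ and to the coefficients of $\log g$. This shows that the joint cumulants of order $r$ of the $\pi_k$ are $O(\hbar^{2r-2})$. Hence, on polynomials in $\hbar$ and the $\pi_k$, the functional $\bE$ has a limit at $\hbar=0$, and this limit is multiplicative.

The coefficients of $Y_\lambda$ are such polynomials. Dividing (\ref{DS}) by $Z$ and letting $\hbar\to0$, we see that $\lim\bE(Y_\lambda)$ satisfies (\ref{loop}). It therefore equals $Y$. Its coefficient of $x^{-1}$ is $-\lim\bE(\hbar^2|\lambda|)=-\lim\hbar^2D\log Z=-N$.
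\end{proof}

\subsection{Differential identities}

Let $\theta=R\,d/dR$, and put
\[
\mu=R\,B'(R)/B(R)\in\Lambda[[R]],\qquad M=1-2\mu .
\]
Here $B'$ is the derivative of $B$ in its argument, with its coefficients held fixed.

\begin{prop}\label{diff}
There is a series $\rho\in\Lambda[[q]]$ such that
\begin{align}
1-\theta\log G&=M^2,\label{d1}\\
D^2N&=R/M^4,\label{d2}\\
D^2\rho&=3\big(N\,D^2N-(DN)^2\big).\label{d3}
\end{align}
\end{prop}

\begin{proof}
Write $R=b^2$, $t=b\zeta$ and $t'=b/\zeta$, and let $U(\zeta)=\log Y=\log(b\zeta)+\log A(b/\zeta)$. By (\ref{YY}),
\begin{equation}\label{lin}
U(\zeta)+U(1/\zeta)=\log q+\cK U .
\end{equation}
Let $\partial$ be the derivative in $\log q$ at fixed $x$. Both $\partial$ and $\partial_x$ commute with $\cK$ and with the involution $\zeta\mapsto1/\zeta$. In the coordinate $\zeta$ we have
\[
x\partial_x=\frac{\zeta^2+1}{\zeta^2-1}\,\zeta\partial_\zeta,\qquad
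\partial=D|_{\zeta}-(D\log b)\,x\partial_x .
\]
So the weight components of the derivatives of $U$ are rational functions of $\zeta$, with poles at most at $0$ and $\pm1$. Moreover, $\zeta\partial_\zeta U=M$ at $\zeta=\pm1$.

The function $U_1=\partial U$ is $O(x^{-2})$, and $U_1(\zeta)+U_1(1/\zeta)=1+\cK U_1$. Consider the rational form $U_1(\zeta)\,d\big(U(1/\zeta)\big)$. Its residue at each of $\zeta=\pm1$ is $(D\log b)M^2$. Move the residue at $\zeta=0$ to infinity by the involution, and use (\ref{lin}). The residue theorem then gives
\[
2(D\log b)M^2=\Res_x\big(U_1\,d(\cK U-U)\big)+\Res_x\big((1+\cK U_1-U_1)\,dU\big).
\]
Here $\Res_x(U_1\,dU)=0$ and $\Res_x(dU)=1$. Since $\varphi$ is even,
\[
\Res_x(\cK U_1\,dU)=\Res_x(\cK U\,dU_1)=-\Res_x(U_1\,d\cK U).
\]
Thus $(D\log R)M^2=1$, which is (\ref{d1}).

Next, put $V=\partial^2U-4(Db)^2\,\partial_x^2U$. Up to terms with at most simple poles at $\zeta=\pm1$, this equals $(D\log b)^2(x^2-4b^2)\,\partial_x^2U$. At these two points $\partial_x^2U$ has poles of order at most three, while $x^2-4b^2=b^2(\zeta-1/\zeta)^2$. So $V$ has at most simple poles there. In addition, $V$ is even in $\zeta$, vanishes at $\zeta=\infty$, and satisfies $V(\zeta)+V(1/\zeta)=\cK V$.

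Suppose $V\ne0$, and let $V_0$ be its nonzero component of lowest weight. As $\cK$ raises the weight, $V_0(1/\zeta)=-V_0(\zeta)$, so $V_0$ also vanishes at $\zeta=0$. Then $(\zeta^2-1)V_0$ is an even polynomial of degree less than $2$ which vanishes at $0$. This is a contradiction, and therefore
\begin{equation}\label{wave}
\partial^2U=4(Db)^2\,\partial_x^2U .
\end{equation}

Define $\rho\in\Lambda[[q]]$ by $Y=x-Nx^{-1}-(\rho+N^2)x^{-3}+\cdots$. Then
\[
U=\log x-Nx^{-2}-\big(\rho+\tfrac32N^2\big)x^{-4}+\cdots .
\]
The coefficient of $x^{-2}$ in (\ref{wave}) gives $D^2N=4(Db)^2=R(D\log R)^2$, which is (\ref{d2}). The coefficient of $x^{-4}$ gives $D^2(\rho+\frac32N^2)=6N\,D^2N$, which is (\ref{d3}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{From hook sums to Chern numbers. Applications}

We now identify the polynomials $N_n$ with Chern numbers, and deduce the theorems stated in the Introduction.

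\subsection{From hook sums to Chern numbers}\label{pass}

Put $H_S(f)=\sum_nq^n\int_{S^{[n]}}f(T)$. We use two known results.
\begin{itemize}
\item By \cite[Thm.~0.1 and Cor.~0.2]{EGL}, $\log H_S(f)$ is a linear function of $\big(c_1^2(S),c_2(S)\big)$.
\item By \cite[Thm.~1]{NW}, if $c_1^2(S)\ne0$, then
\begin{equation}\label{NWf}
\sum_{n\ge1}q^n\int_{K_n}f(T)=\frac1{c_1^2(S)}\,D^2\log\frac{H_S(e^xf)\,H_S(e^{-x}f)}{H_S(f)^2}.
\end{equation}
\end{itemize}
For toric $S$, formulae (\ref{loc}) and (\ref{Phi}), together with localization on $S$ itself, give
\begin{equation}\label{HS}
\log H_S(f)=c_1^2(S)\,\Phi_{11}+c_2(S)\,\Phi_2 .
\end{equation}
The vectors $(c_1^2,c_2)$ of $\bP^2$ and $\bP^1\times\bP^1$ are $(9,3)$ and $(8,4)$. They are linearly independent, so (\ref{HS}) holds for every $S$.

\begin{prop}\label{kum}
For $\varphi(z)=\prod_{j=1}^\ell(1+\xi_jz^2)$ one has
\[
n^3N_n=\sum_{\nu_1+\dots+\nu_\ell=n-1}\xi_1^{\nu_1}\cdots\xi_\ell^{\nu_\ell}\int_{K_n}c_{2\nu_1}\cdots c_{2\nu_\ell}.
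\]
In particular, $d_n=n^3\delta_n$, where $\delta_n$ is the greatest common divisor of the coefficients of $N_n\in\Lambda$.
\end{prop}

\begin{proof}
Replacing $f$ by $e^{\gamma x}f$ replaces $q$ by $e^{\gamma\kappa}q$ in (\ref{Phi}). It thus replaces $\Phi_{11}$ by $\Phi_{11}+\gamma D\Phi_1+\frac12\gamma^2D^2\Phi_0$, and leaves $\Phi_2$ unchanged. By (\ref{HS}) and (\ref{PhiN}), the right-hand side of (\ref{NWf}) is $D^4\Phi_0=D^3N$.

Now take $f=\prod_j(1+\sqrt{\xi_j}\,x)$, and recall that the odd Chern classes of $K_n$ vanish rationally. This gives the formula. The last assertion holds because the monomial symmetric functions and the products of elementary ones are both $\bZ$-bases of the ring of symmetric functions.
\end{proof}

This proves Theorem \ref{main}(a).

\begin{proof}[Proof of Theorem \ref{hilb}]
Let $f$ be the universal series, and call a series in $q$ integral if its coefficients lie in $\bZ[f_1,f_2,\dots]$. Each $H_S(f)$ is integral with constant term $1$, so $D\log H_S(f)$ is integral. By (\ref{phif}), (\ref{PhiN}) and Theorem \ref{abs}, the series $D\Phi_2$ is integral. Applying (\ref{HS}) to $\bP^2$ and $\bP^1\times\bP^1$, we find that $9D\Phi_{11}$ and $8D\Phi_{11}$ are integral. Hence so is $D\Phi_{11}$. Therefore
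\[
DH_S(f)=\big(c_1^2(S)\,D\Phi_{11}+c_2(S)\,D\Phi_2\big)\,H_S(f)
\]
is divisible by $\gcd(c_1^2(S),c_2(S))$. The coefficients of $[q^n]H_S(f)$ generate the same subgroup of $\bZ$ as the Chern numbers of $S^{[n]}$, and the theorem follows.
\end{proof}

\subsection{Odd primes not dividing $n$}

\begin{prop}\label{odd}
Let $p$ be an odd prime with $p\nmid n$. If $p\ge5$, or if $p=3$ and $n\equiv1\pmod3$, then $p\nmid\delta_n$. If $p=3$, then $9\nmid\delta_n$.
\end{prop}

\begin{proof}
Since $\delta_1=1$ and $\delta_2=3$, we can assume $n\ge3$. Consider the two multiples of $\delta_n$
\[
C_n=\frac1{n^3}\int_{K_n}c_2^{n-1},\qquad C_n'=\frac1{n^3}\int_{K_n}(c_2^2-2c_4)\,c_2^{n-3}.
\]
Take $\varphi=\exp(z^2+\eta z^4)$ over $\bQ[\eta]/(\eta^2)$. By Proposition \ref{kum} and Newton's identities, $n^3N_n$ is the integral of $\exp\big(c_2+\eta(c_2^2-2c_4)\big)$. That is,
\[
N_n=\frac{C_n}{(n-1)!}+\eta\,\frac{C_n'}{(n-3)!}.
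\]

We solve the planar equation with $\log A=\gamma_1t^2+\gamma_2t^4$. Put $p_k=\Res_y(y^k\,d\log Y)$, so that
\[
p_2=2N=2R-2\gamma_1R^2,\qquad p_4=6R^2-8\gamma_1R^3-4\gamma_2R^4 .
\]
The logarithm of (\ref{PE}) reads
\[
\log G+\gamma_1(t^2+t'^2)+\gamma_2(t^4+t'^4)=x^2+p_2+\eta\,(x^4+6p_2x^2+p_4).
\]
It gives $\gamma_2=\eta$, $\gamma_1=1+\eta(16R-12R^2)$, and
\begin{align*}
N&=R-R^2+\eta\,(12R^4-16R^3),\\
\log G&=4R-2R^2+\eta\,(36R^2-64R^3+24R^4).
\end{align*}
Let $s$ be the value of $R(q)$ at $\eta=0$. Then $q=s\,e^{-4s+2s^2}$ and $d\log q/d\log s=(1-2s)^2$, and the last two formulae combine to
\[
N=s-s^2+20\,\eta\,\frac{s^3(1-s)}{1-2s}.
\]

Define integers $u_j$ by $e^{n(4s-2s^2)}=\sum u_js^j/j!$. They satisfy
\begin{equation}\label{rec}
u_{j+1}=4n\,(u_j-j\,u_{j-1}).
\end{equation}
Lagrange inversion now yields
\begin{equation}\label{CC}
\begin{aligned}
nC_n&=u_{n-1}-2(n-1)u_{n-2}=2(n+1)\,u_{n-2}-4n(n-2)\,u_{n-3},\\
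nC_n'&=5\big(u_{n-2}-2(n-3)\,u_{n-3}\big).
\end{aligned}
\end{equation}

We have
\[
u_j=\sum_i\frac{j!}{i!\,(j-2i)!}\,(-2n)^i(4n)^{j-2i},
\]
and the terms with $i\ge1$ are divisible by $j$. So $u_j\not\equiv0\pmod p$ whenever $p\mid j$. It follows that {\it no two consecutive $u_j$ are divisible by $p$}. Indeed, if $u_{j+1}\equiv u_j\equiv0$ with $j$ minimal, then $p\nmid j$, and (\ref{rec}) gives $u_{j-1}\equiv0$.

In (\ref{CC}), the numbers $nC_n$ and $nC_n'/5$ are linear forms in $(u_{n-2},u_{n-3})$ with determinant
\[
-4(n+1)(n-3)+4n(n-2)=12 .
\]
Hence $C_n$ and $C_n'$ are not both divisible by $p$ if $p\ge7$, and they are not both divisible by $9$ if $p=3$.

Finally, let $p\in\{3,5\}$, and let $r\in\{1,\dots,p-1\}$ be the residue of $n$. By (\ref{rec}), $u_{n-r+i}\equiv u_{n-r}u_i\pmod p$ for all $i\ge0$. The first expression in (\ref{CC}) then gives $nC_n\equiv u_{n-r}\cdot rC_r$, where
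\[
C_1=1,\qquad C_2=3,\qquad C_3=28,\qquad C_4=472 .
\]
None of these is divisible by $5$, and $C_1$ is not divisible by $3$.
\end{proof}

\begin{example}
For $n=4$ we have $u_1=16$ and $u_2=240$, so (\ref{CC}) gives $C_4=472$ and $C_4'=260$. Thus $c_2^3(K_4)=30208$ and $c_2c_4(K_4)=6784$, in agreement with \cite{NW}.
\end{example}

\subsection{The prime $2$}

\begin{prop}\label{two}
Let $n$ be odd. Then $\delta_n$ is odd if and only if $n\equiv1\pmod8$.
\end{prop}

\begin{proof}
Since $M\equiv1\pmod2$, formula (\ref{d2}) and Lagrange inversion give
\begin{equation}\label{mod2}
N_n\equiv[q^n]R\equiv[R^{n-1}]\,G^n\pmod2 .
\end{equation}

{\it Step 1: modulo $2$, the universal series $G$ is a series in $R^8$.}
Modulo $2$, the series $\varphi(x-y)$ involves only $x^2=t^2+t'^2$, $v^2$ and $v'^2$. By (\ref{pair}), the iteration which solves (\ref{PE}) then stays among the series in $t^2$ and $t'^2$. So the coefficients of $B$ are series in $R^2$ modulo $2$, and they are killed by $\theta$. Hence $\mu\equiv\theta\log B(R)$ is a logarithmic derivative modulo $2$.

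For any product $\prod_j(1-\varepsilon_jR^j)$, we have
\begin{equation}\label{ghost}
-[R^j]\ \theta\log\prod_i(1-\varepsilon_iR^i)=\sum_{d\mid j}d\,\varepsilon_d^{\,j/d}.
\end{equation}
Writing $\mu=\sum\mu_jR^j$, we deduce that $\mu_{2j}\equiv\mu_j^2\pmod2$. Thus $\mu-\mu^2$ has even coefficients in even degrees. By (\ref{d1}), $\theta\log G=4(\mu-\mu^2)$. So the coefficients of $\theta\log G$ are divisible by $4$, and those of even degree are divisible by $8$.

Now write $G=\prod_j(1-\varepsilon_jR^j)$ with $\varepsilon_j\in\Lambda$. Induction on $j$ in (\ref{ghost}) shows that $4\mid\varepsilon_j$ for odd $j$, and that $8\mid j\varepsilon_j$ for even $j$. So $\varepsilon_j$ is even unless $8\mid j$, as claimed. By (\ref{mod2}), $\delta_n$ is even if $n\not\equiv1\pmod8$.

\smallskip

{\it Step 2: $N_n\not\equiv0\pmod 2$ for $n=8r+1$.}
Take
\[
\Bbbk=\bF_2[\epsilon_1,\dots,\epsilon_r]/(\epsilon_1^{16},\dots,\epsilon_r^{16}),\qquad
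\psi(z)=\prod_{i=1}^r(1+\epsilon_iz^2),\qquad\varphi=\psi^2 .
\]
Factor
\[
\psi(x-y)=\psi_0\cdot C(v^2)\,C(v'^2),\qquad\psi_0=G_1\cdot B_1(t^2)\,B_1(t'^2).
\]
We claim that $G=G_1^2$ and $A(t)=B_1(t^2)^2$ solve (\ref{PE}). By (\ref{pair}), this amounts to $\langle C,B_1\rangle_{R^2}^8=1$.

Modulo the ideal $\mathfrak a=(\epsilon_1^2,\dots,\epsilon_r^2)$, both $C(T)$ and $B_1(T)$ equal $\prod_i(1+\epsilon_iT)$. So
\[
\langle C,B_1\rangle_{R^2}\equiv\prod_{i,j}(1+\epsilon_i\epsilon_jR^2)\equiv1\pmod{\mathfrak a},
\]
since each pair $i\ne j$ occurs twice. Eighth powers of elements of $\mathfrak a$ vanish, which proves the claim.

The series $G_1$ is a product of one factor for each $i$. To compute that factor, lift $1+\epsilon_i(x-y)^2$ to $1+\epsilon_i(t^2+t'^2+v^2+v'^2)$ over $\bZ$. There are $\binom{2k}k^2$ closed walks of length $2k$ in the square lattice, so the factor is the reduction of
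\[
\exp\Big(-\sum_{k\ge1}\binom{2k}k^2\frac{(\epsilon_iR)^{2k}}{2k}\Big)
=1-2(\epsilon_iR)^2-7(\epsilon_iR)^4-50(\epsilon_iR)^6+O(\epsilon_i^8).
\]
Hence $G=\prod_i(1+\epsilon_i^8R^8)$, and $G^n=G$. By (\ref{mod2}), $N_n$ specializes to $\epsilon_1^8\cdots\epsilon_r^8\ne0$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) was proved in Section \ref{pass}. By Propositions \ref{kum}, \ref{odd} and \ref{two}, together with Theorem \ref{abs}, part (b) holds for every prime $p\ne3$. For $p=3$, it remains only to show that $3\mid N_n$ when $n\equiv2\pmod3$. The assertion about $9$ in (c) is contained in Proposition \ref{odd}. So it suffices to prove the first assertion of (c).

The coefficient of $q^n$ in (\ref{d3}) gives
\begin{equation}\label{quad}
3\sum_{\substack{i+j=n\\ i<j}}(i-j)^2N_iN_j\equiv0\pmod{n^2}.
\end{equation}
Let $N^{[k,r]}$ be the part of $N$ with exponents congruent to $k$ modulo $r$. Note that $N^{[1,r]}/q$ is a unit of $\Lambda[[q]]$.

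Applying (\ref{quad}) to all multiples $n$ of $3$, we get $N^{[1,3]}N^{[2,3]}\equiv0\pmod3$. Hence $3\mid N^{[2,3]}$.

Next let $4\mid n$. If $i,j$ are even, then $16\mid(i-j)^2$. If they are odd, then $(i-j)^2\equiv4\pmod{32}$. So $4N^{[1,4]}N^{[3,4]}\equiv0\pmod{16}$, and $4\mid N^{[3,4]}$.

Finally let $8\mid n$, and work modulo $32$. We sort the terms of (\ref{quad}) by the residues of $i$ and $j$ modulo $8$.
\begin{itemize}
\item For residues $\{0,0\}$ and $\{4,4\}$, we have $64\mid(i-j)^2$.
\item For residues $\{2,6\}$, we have $16\mid(i-j)^2$, and $2\mid N^{[6,8]}$ by part (b) for $p=2$.
\item For residues $\{3,5\}$, we have $4\mid(i-j)^2$, $4\mid N^{[3,8]}$ and $2\mid N^{[5,8]}$.
\end{itemize}
All of these terms vanish. What is left is $4N^{[1,8]}N^{[7,8]}\equiv0\pmod{32}$, so $8\mid N^{[7,8]}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) restates Theorem \ref{main}(b).

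A compact complex manifold is an unoriented boundary if and only if all of its Chern numbers are even. By Theorem \ref{main}, $n^3\delta_n$ is odd exactly when $n\equiv1\pmod8$. This gives (ii).

For (iii), recall that if a finite abelian $p$-group acts without fixed points on a smooth projective variety, then $p$ divides all Chern numbers of the variety (see \cite{Ha}). For $p\ge5$ and $p\nmid n$, this is excluded by Theorem \ref{main}. If $p\mid n$, then the $p$-primary part of $\cA[n]$ acts on $K_n$ without fixed points, because its order does not divide $n$.
\end{proof}

\begin{thebibliography}{OSV}

\bibitem[Be]{Be} A. Beauville, {\it Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[BD]{BD} P. Beri, O. Debarre, {\it On the Hodge and Betti numbers of hyper-K\"ahler manifolds}, Milan J. Math. 90 (2022).

\bibitem[CO]{CO} E. Carlsson, A. Okounkov, {\it Exts and vertex operators}, Duke Math. J. 161 (2012), 1797--1815.

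\bibitem[De]{De} O. Debarre, {\it On the Euler characteristic of generalized Kummer varieties}, Amer. J. Math. 121 (1999), 577--586.

\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche, M. Lehn, {\it On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001), 81--100.

\bibitem[ES]{ES} G. Ellingsrud, S. A. Str\o mme, {\it On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987), 343--352.

\bibitem[GS]{GS} L. G\"ottsche, W. Soergel, {\it Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993), 235--245.

\bibitem[Ha]{Ha} O. Haution, {\it Fixed point theorems involving numerical invariants}, Compos. Math. 155 (2019), 260--288.

\bibitem[KZ]{KZ} J. Koll\'ar, Z. Zhuang, {\it Essential dimension of isogenies}, arXiv:2402.15362.

\bibitem[Li]{Li} V. A. Liskovets, {\it Enumeration of nonisomorphic planar maps}, Selecta Math. Soviet. 4 (1985), 303--323.

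\bibitem[Mc]{Mc} I. G. Macdonald, {\it Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Ne]{Ne} N. Nekrasov, {\it BPS/CFT correspondence: non-perturbative Dyson--Schwinger equations and $qq$-characters}, J. High Energy Phys. 2016, no. 3, 181.

\bibitem[NO]{NO} N. Nekrasov, A. Okounkov, {\it Seiberg--Witten theory and random partitions}, in: The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006, 525--596.

\bibitem[NW]{NW} M. A. Nieper-Wi\ss kirchen, {\it On the Chern numbers of the generalised Kummer varieties}, Math. Res. Lett. 9 (2002), 597--606; arXiv:math/0204197.

\bibitem[OSV]{OSV} G. Oberdieck, J. Song, C. Voisin, {\it Hilbert schemes of K3 surfaces, generalized Kummer, and cobordism classes of hyper-K\"ahler manifolds}, Pure Appl. Math. Q. 18 (2022), 1723--1748.

\bibitem[Sa]{Sa} S. Salamon, {\it On the cohomology of K\"ahler and hyper-K\"ahler manifolds}, Topology 35 (1996), 137--155.

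\end{thebibliography}

\end{document}
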